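# A short proof of Kimura's tilting theorem for $c$-sortable elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi_w$ be the quotient of a preprojective algebra attached to a $c$-sortable element $w$. Kimura proved that $\underline{\mathrm{Sub}}^{\mathbb Z}\Pi_w$ has a tilting object whose endomorphism algebra is a relative stable Auslander algebra of global dimension at most two. We give a short proof of the whole theorem. It uses only classical facts on path algebras and root systems, and Keller's theorem for the final equivalence. The idea is to remove a whole Coxeter element from $w$ at each step. This gives a recursion $\Pi_w=kQ\oplus\tau^-\Pi_{w'}$, and the computation of the endomorphism algebra reduces to the fullness of $\tau^-$.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field and $Q$ a finite acyclic quiver. Number its vertices $1,\dots,n$ so that $u<v$ for each arrow $u\to v$. Modules are finitely generated left modules. Paths and endomorphisms are multiplied from left to right.

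Grade the preprojective algebra $\Pi=k\overline Q/\langle\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)\rangle$ by $\deg\alpha=0$ and $\deg\alpha^*=1$. Shifts are given by $X(i)_j=X_{i+j}$. Put $I_u=\Pi(1-e_u)\Pi$. For a reduced expression $w=s_{u_1}\cdots s_{u_l}$ in the Coxeter group of $Q$, put
$$I_w=I_{u_1}\cdots I_{u_l},\qquad \Pi_w=\Pi/I_w .$$
Let $\mathrm{Sub}^{\mathbb Z}\Pi_w$ be the category of graded submodules of graded free $\Pi_w$-modules, and $\underline{\mathrm{Sub}}^{\mathbb Z}\Pi_w$ its stable category.

Let $c=s_1\cdots s_n$. An element $w$ is *$c$-sortable* if it has a reduced expression $c^{(0)}c^{(1)}\cdots c^{(m)}$ in which the block $c^{(i)}$ is the increasing product of the $s_u$ with $u\in J_i$, and
$$J_0\supseteq J_1\supseteq\dots\supseteq J_m .$$
Put $J_i=\emptyset$ for $i>m$, and $m_u=\max\{i: u\in J_i\}$ for $u\in J_0$. The element $w'=c^{(1)}\cdots c^{(m)}$ is again $c$-sortable.

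**Theorem.** *Let $w$ be $c$-sortable, and put*
$$\Lambda=\Pi_w,\qquad M=\bigoplus_{i=0}^m\Pi_{c^{(0)}\cdots c^{(i)}}(i),\qquad T=\bigoplus_{u\in J_0}\Lambda_{m_u}e_u,\qquad A=\underline{\mathrm{End}}^{\mathbb Z}_\Lambda(M).$$

1. *$T$ is a tilting module over the path algebra $\Lambda_0$, and $\mathrm{Sub}\,T=\mathrm{add}\,M_0$.*
2. *$M$ is a tilting object of $\underline{\mathrm{Sub}}^{\mathbb Z}\Lambda$.*
3. *Restriction to degree zero induces an isomorphism $A\cong\mathrm{End}_{kQ}(M_0)/[T]$.*
4. *$A\cong\mathrm{End}_{kQ}(\Pi_{w'})$, and $\mathrm{gl.dim}\,A\le2$.*
5. *There is a triangle equivalence $\underline{\mathrm{Sub}}^{\mathbb Z}\Lambda\simeq\mathsf D^{\rm b}(\mathrm{mod}\,A)$.*

Here $\mathrm{Sub}\,T$ consists of the submodules of modules in $\mathrm{add}\,T$, and $[T]$ is the ideal of maps factoring through $\mathrm{add}\,T$.

### Previous work

Buan, Iyama, Reiten and Scott [BIRS] introduced $\Pi_w$ and showed that $\mathrm{Sub}\,\Pi_w$ is Frobenius. Part (1) is due to Amiot, Iyama, Reiten and Todorov [AIRT, Theorem 3.11]. Parts (2), (3), (5) and the bound in (4) are Kimura's main results [K1, Theorems 1.1 and 1.2].

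Kimura takes (1) as an input, and the longest part of his proof concerns (3). It uses the quiver of the endomorphism algebra of a cluster tilting object from [BIRS], a graded version of a reduction theorem of Iyama and Reiten, and two inductions along reflection functors. The bound in (4) comes from a separate theorem on relative stable Auslander algebras.

Later work gives other approaches to parts of the theorem. Using cluster tilting theory, Kimura [K2] constructed tilting objects for a larger class of words, again with endomorphism algebras of global dimension at most two. Lu and Zhu [LZ], and Kimura, Minamoto and Yamaura [KMY], constructed silting objects over finite-dimensional graded $1$-Iwanaga–Gorenstein algebras whose degree zero part has finite global dimension. The paper [KMY] also gives a criterion for these objects to be tilting, and shows that their endomorphism algebras then have finite global dimension. I know of no proof of (3) other than the one in [K1].

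### What is new

The contribution is the proof. All five parts follow from one short induction, Proposition 3. It shows that $\mathrm{add}({}_{kQ}\Lambda)$ is a torsion-free class, and that every $kQ$-linear map $\Lambda_i\to\Lambda_j$ is a right multiplication.

We use no result of [BIRS], [AIRT], [K1], [K2], [LZ] or [KMY]. In particular, (1) and the Frobenius property are proved here. No Calabi–Yau property, cluster tilting object, quiver presentation or change of orientation is needed. The isomorphism in (4), which I have not seen stated, identifies $A$ with the ordinary Auslander algebra of a smaller torsion-free class. This makes the bound on global dimension immediate.

## 2. Standard facts

Put $H=kQ=\Pi_0$, $E=\Pi_1$ and $D=\mathrm{Hom}_k(-,k)$. These are the results we quote.

**(F1)** [R], [CB]. The algebra $\Pi$ is the tensor algebra of the $H$-bimodule $E$, and $E\otimes_H-$ is the inverse Auslander–Reiten translation $\tau^-$ of $\mathrm{mod}\,H$.

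**(F2)** [ASS, IV.2, VII.1]. The functor $\tau$ is left exact and kills projectives, and $\tau^-$ kills injectives. They give inverse equivalences between the modules without projective summands and those without injective summands. There is a natural isomorphism
$$D\,\mathrm{Ext}^1_H(Z,X)\cong\mathrm{Hom}_H(\tau^-X,Z).$$
In particular, $\tau^-$ is full and $\mathrm{Hom}_H(\tau^-X,H)=0$.

**(F3)** [ASS, Chapter VII], [BB, Chapter 4]. Let the Coxeter group act on dimension vectors as usual, with simple roots $\varepsilon_u$. Then $\underline\dim\,He_u=s_1\cdots s_{u-1}(\varepsilon_u)$. For an indecomposable module $X$, the vector $c(\underline\dim\,X)$ is negative if $X$ is injective, and equals $\underline\dim\,\tau^-X$ otherwise. The roots $s_{u_1}\cdots s_{u_{r-1}}(\varepsilon_{u_r})$ attached to the letters of a reduced word are positive and pairwise distinct.

**(F4)** [ASS, VI.2, VI.4, and their duals]. Suppose an $H$-module $U$ has $n$ pairwise non-isomorphic indecomposable summands and $\mathrm{Ext}^1_H(U,U)=0$. Then $U$ is tilting and cotilting. Every $X$ with $\mathrm{Ext}^1_H(X,U)=0$ has an exact sequence $0\to X\to U^0\to U^1\to0$ with $U^0,U^1\in\mathrm{add}\,U$.

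**(F5)** [Ke, 4.3]. If the stable category of a Frobenius category is Krull–Schmidt and has a tilting object with endomorphism algebra $A$, then it is triangle equivalent to $\mathsf K^{\rm b}(\mathrm{proj}\,A)$.

## 3. A recursion for $\Pi_w$

**Lemma 1.** *The ideal $I_{u_1}\cdots I_{u_l}$ is spanned by the paths in $\overline Q$ whose vertex sequence is not a subsequence of $u_1,\dots,u_l$.*

*Proof.* It suffices to prove this for the corresponding ideals of $k\overline Q$. There $I_u$ is spanned by all paths other than $e_u$, so products of these ideals are spanned by paths. We use induction on $l$, the case $l=0$ being clear.

Put $K=I_{u_2}\cdots I_{u_l}$. A path not starting at $u_1$ lies in $I_{u_1}K$ if and only if it lies in $K$. A path starting at $u_1$ lies in $I_{u_1}K$ if and only if it has positive length and deleting its first arrow leaves a path in $K$. The property of not being a subsequence obeys the same recursion. ∎

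From now on $w$ is $c$-sortable. Write $I=I_w$, $\Lambda=\Pi/I$, $I'=I_{w'}$ and $\Lambda'=\Pi/I'$.

The idempotent $f=\sum_{u\notin J_0}e_u$ lies in $I$, and $\Pi/\Pi f\Pi$ is the preprojective algebra of the full subquiver on $J_0$. Replacing $Q$ by this subquiver therefore does not change $\Lambda$. We say that $w$ has *full support* if $J_0=Q_0$.

**Lemma 2.**

(a) *We have $\Pi_{c^{(0)}\cdots c^{(i)}}=\Lambda/\Lambda_{>i}$, and $\Lambda_ie_u=0$ for $u\notin J_i$. In particular, $\Lambda$ is finite-dimensional.*

(b) *If $w$ has full support, then $I=EI'$. Hence*
$$\Lambda_0=H,\qquad \Lambda_{i+1}=E\otimes_H\Lambda'_i=\tau^-\Lambda'_i\quad(i\ge0).$$

(c) *The $H$-modules $\Lambda_ie_u$ with $i\geq 0$ and $u\in J_i$ are indecomposable and pairwise non-isomorphic.*

*Proof.* (a) The starred arrows of a path are the descents of its vertex sequence. So the vertex sequence of a path of degree $d$ consists of $d+1$ increasing runs, which we number $0,\dots,d$.

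This sequence is a subsequence of $c^{(0)}\cdots c^{(m)}$ if and only if run $j$ lies in $J_j$ for every $j$. For sufficiency, place run $j$ in block $j$. For necessity, each descent forces a move to a later block, so run $j$ lies in $J_j\cup J_{j+1}\cup\dots=J_j$.

The condition depends only on $J_0,\dots,J_d$, and it fails if the path ends outside $J_d$. Now apply Lemma 1 to $w$ and to $c^{(0)}\cdots c^{(i)}$.

(b) Lemma 1 gives $I_c=\Pi_{\ge1}=E\Pi$. Thus $I=I_cI'=EI'$, and the rest follows from (F1).

(c) Let $\beta$ be the root attached to the letter $s_u$ of block $i$. These roots are distinct, so it suffices to show that $\Lambda_ie_u$ is indecomposable with dimension vector $\beta$. We use induction on $i$, for all $Q$ and $w$, and may assume full support. The case $i=0$ is in (F3).

For $i>0$, the module $X=\Lambda'_{i-1}e_u$ is indecomposable by induction, and $c(\underline\dim\,X)=\beta$ is positive. So $X$ is not injective, and $\Lambda_ie_u=\tau^-X$ is indecomposable with dimension vector $\beta$. ∎

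## 4. The key induction

Let $\mathcal F=\mathrm{add}({}_H\Lambda)$ and $\mathcal F'=\mathrm{add}({}_H\Lambda')$ in $\mathrm{mod}\,H$. Recall that $\Lambda_d=0$ for $d<0$.

**Proposition 3.**

(a) *$\mathcal F$ is closed under submodules and extensions.*

(b) *Let $i,j\ge0$. Every $H$-linear map $g:\Pi_i\to\Lambda_j$ that vanishes on $(EI)_i$ has the form $x\mapsto xa$ with $a\in\Lambda_{j-i}$.*

*Proof.* We use induction on the number of blocks, for all quivers at once. For the empty word, $\Lambda=0$.

We may assume full support. For (a), this is because the modules killed by $f$ are closed under submodules and extensions. For (b), we have $\Pi f\Pi\subseteq Hf\Pi+EI$ and $f\Lambda=0$, so $g$ factors through $(\Pi/\Pi f\Pi)_i$.

(a) By Lemma 2(b), $\Lambda=H\oplus\tau^-\Lambda'$. We claim that
$$\mathcal F=\{X:\tau X\in\mathcal F'\}.$$
The inclusion $\subseteq$ holds because $\tau\Lambda=\tau\tau^-\Lambda'$ is a summand of $\Lambda'$. The inclusion $\supseteq$ holds because every $X$ is the direct sum of $\tau^-\tau X$ and a projective module. By induction, $\mathcal F'$ is closed under submodules and extensions. Since $\tau$ is left exact, $\mathcal F$ has the same closure properties.

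(b) If $i=0$, take $a=g(1)$. If $i>0$, regard $g$ as a map from
$$\Pi_i/(EI)_i=E\otimes_H\Lambda_{i-1}=\tau^-\Lambda_{i-1}.$$
If $j=0$, its target is $H$, so $g=0$. If $j>0$, its target is $\tau^-\Lambda'_{j-1}$. Since $\tau^-$ is full, $g=1_E\otimes h$ for some $h:\Lambda_{i-1}\to\Lambda'_{j-1}$.

Now $\Lambda_{i-1}=\Pi_{i-1}/(EI')_{i-1}$, so the induction hypothesis for $w'$ applies to $h$. It gives $b\in\Lambda'_{j-i}$ with $h(x)=xb$. Lift $b$ to $a\in\Lambda_{j-i}$. Then $g(yx)=y\otimes xb=yxa$ for all $y\in E$ and $x\in\Pi_{i-1}$. ∎

**For the rest of the paper we assume, without loss of generality, that $w$ has full support.** For $a\in\Lambda_{j-i}$, write $\rho^i_a:\Lambda_i\to\Lambda_j$ for right multiplication by $a$. Since $EI\subseteq I$, Proposition 3(b) gives
$$\mathrm{Hom}_H(\Lambda_i,\Lambda_j)=\{\rho^i_a: a\in\Lambda_{j-i}\}.\tag{$*$}$$

**Lemma 4.**

(a) *$T$ is a tilting $H$-module and $\mathrm{Ext}^1_H(\mathcal F,T)=0$. Every $X\in\mathcal F$ has an exact sequence $0\to X\to T^0\to T^1\to0$ with $T^0,T^1\in\mathrm{add}\,T$.*

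(b) *The map $\rho^i_a$ factors through $\mathrm{add}\,T$ if and only if $\Lambda_{i+1}a=0$.*

*Proof.* By Proposition 3(b), every $H$-linear map $E\otimes_H\Lambda_i\to\Lambda_j$ is a right multiplication. It therefore factors through the surjective multiplication map $E\otimes_H\Lambda_i\to\Lambda_{i+1}$. With (F2) we obtain, for $Z\in\mathcal F$,
$$D\,\mathrm{Ext}^1_H(Z,\Lambda_i)\cong\mathrm{Hom}_H(E\otimes_H\Lambda_i,Z)\cong\mathrm{Hom}_H(\Lambda_{i+1},Z).$$
By naturality and associativity, these isomorphisms identify $D\,\mathrm{Ext}^1_H(Z,\rho^i_a)$ with $\mathrm{Hom}_H(\rho^{i+1}_a,Z)$. As the target of $\rho_a^{i+1}$ lies in $\mathcal F$, it follows that
$$\mathrm{Ext}^1_H(Z,\rho^i_a)=0\text{ for all }Z\in\mathcal F\iff\Lambda_{i+1}a=0.\tag{$**$}$$

(a) Take $a=e_u$ and $i=m_u$ in $(**)$. By Lemma 2(a), this gives $\mathrm{Ext}^1_H(\mathcal F,T)=0$. By Lemma 2(c), $T\in\mathcal F$ has $n$ pairwise non-isomorphic indecomposable summands. Now apply (F4).

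(b) If $\rho^i_a$ factors through $\mathrm{add}\,T$, then the left side of $(**)$ holds by (a). Conversely, suppose the left side holds. Then the pushout of $0\to\Lambda_i\to T^0\to T^1\to0$ along $\rho^i_a$ splits, so $\rho^i_a$ extends to $T^0$. ∎

## 5. The Frobenius category

We regard $H$-modules as $\Lambda$-modules through $\Lambda\to\Lambda_0=H$. A graded $\Lambda$-module $X$ is filtered by the submodules $X_{\ge d}$, with factors the components $X_d$. Put
$$P=\bigoplus_u\Lambda e_u(m_u).$$
This graded projective module lives in degrees $\le0$, and $P_0=T$.

Let $\mathcal E$ be the category of graded $\Lambda$-modules all of whose components lie in $\mathcal F$. It is a graded analogue of the categories that Geiss, Leclerc and Schröer [GLS] define by restriction to $kQ$.

**Lemma 5.** *We have $\mathcal E=\mathrm{Sub}^{\mathbb Z}\Lambda$. This is a Frobenius category whose projective-injective objects are the graded projective modules.*

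This follows quickly from the Gorenstein property proved in [BIRS]. We give a direct proof instead.

*Proof.* The category $\mathcal E$ contains the graded projective modules. By Proposition 3(a), it is closed under submodules and extensions. It therefore suffices to prove the following for $X\in\mathcal E$:

- (i) $\mathrm{Ext}^1_\Lambda(X,\Lambda)=0$;
- (ii) $X$ embeds in a graded projective module with cokernel in $\mathcal E$.

(i) By filtering, we may assume $X\in\mathcal F$. A $\Lambda$-linear map $\Lambda_{\ge1}\to\Lambda$ is determined by its restriction to $\Lambda_1$. By $(*)$ it is a right multiplication, so it extends to $\Lambda$. Hence $\mathrm{Ext}^1_\Lambda(H,\Lambda)=0$.

Put $S=\{a\in\Lambda:\Lambda_1a=0\}$, so that $\mathrm{Hom}_\Lambda(-,\Lambda)=\mathrm{Hom}_H(-,S)$ on $H$-modules. Applying this functor to a two-term projective resolution of $X$ over $H$ gives
$$\mathrm{Ext}^1_\Lambda(X,\Lambda)\cong\mathrm{Ext}^1_H(X,S).$$
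By Lemma 4(b) with $i=0$, the module $S$ is contained in the sum of the images of all $H$-linear maps $T\to\Lambda$. These images lie in $S$, by $(*)$ and because $\Lambda_1T=0$. So $S$ is a quotient of a module in $\mathrm{add}\,T$. Since $H$ is hereditary and $\mathrm{Ext}^1_H(X,T)=0$, we get $\mathrm{Ext}^1_H(X,S)=0$.

(ii) If $X$ lives in one degree, combine the embedding $X\to T^0$ of Lemma 4(a) with the inclusion $T\subseteq P$, and shift. The general case follows by filtering and the horseshoe construction, which (i) makes available. ∎

## 6. Proof of the theorem

For $i\ge0$, put $M^i=\Lambda(i)/\Lambda(i)_{>0}$. Then $M^i\in\mathcal E$ and $(M^i)_0=\Lambda_i$. By Lemma 2(a), $M=\bigoplus_{i=0}^mM^i$, and $M^i$ is projective for $i\ge m$.

**Proof of (1).** We have $M_0={}_H\Lambda$, so $\mathrm{add}\,M_0=\mathcal F$. By Lemma 4(a) and Proposition 3(a), $T$ is tilting and $\mathcal F=\mathrm{Sub}\,T$.

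**Proof of (2).** This step is the degree argument of [K1], which is modelled on Yamaura's [Y].

The module $M$ lives in degrees $\le0$. The syzygy $\Omega M^i=\Lambda(i)_{>0}$ lives in degrees $\ge1$, and hence so do all higher minimal syzygies. For $r\ge1$ there are thus no nonzero graded maps between $M$ and $\Omega^rM$ in either direction. So $\underline{\mathrm{Hom}}^{\mathbb Z}_\Lambda(M,M[r])=0$ for all $r\ne0$.

Call an integer $d$ *good* if every module in $\mathcal F$, placed in degree $d$, lies in $\mathrm{thick}\,M$. By filtering, an object of $\mathcal E$ that lives in good degrees lies in $\mathrm{thick}\,M$. Every module in $\mathcal F$ has a two-term resolution by $\mathrm{add}\,H$ and a two-term coresolution by $\mathrm{add}\,T$. So $d$ is good as soon as $H$ or $T$, placed in degree $d$, lies in $\mathrm{thick}\,M$.

- For $i\ge0$, the object $M^i\in\mathrm{thick}\,M$ has the component $H$ in degree $-i$, and its other components lie in degrees $-i+1,\dots,0$. Hence $0,-1,-2,\dots$ are successively good.
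- For $d\ge1$, the projective module $P(-d)$ has the component $T$ in degree $d$, and its other components lie in lower degrees. Hence $1,2,3,\dots$ are successively good.

Thus $\mathrm{thick}\,M=\underline{\mathrm{Sub}}^{\mathbb Z}\Lambda$.

**Proof of (3).** Since $M^j$ vanishes in positive degrees, graded maps $M^i\to M^j$ are the same as graded maps $\Lambda(i)\to M^j$. They are therefore the right multiplications by the elements $a\in(M^j)_{-i}=\Lambda_{j-i}$. The degree zero part of such a map is $\rho^i_a$. By $(*)$, the restriction homomorphism
$$\mathrm{End}^{\mathbb Z}_\Lambda(M)\to\mathrm{End}_H(M_0)$$
is surjective.

The map given by $a$ factors through a projective if and only if it lifts along $\Lambda(j)\to M^j$. This projection is bijective in degree $-i$, so a lift must send the generator $1$ of $M^i$ to $a$. A lift therefore exists if and only if $\Lambda_{>i}\,a=0$, that is, $\Lambda_{i+1}a=0$. By Lemma 4(b), this holds if and only if $\rho^i_a$ factors through $\mathrm{add}\,T$. Hence restriction induces an isomorphism $A\cong\mathrm{End}_H(M_0)/[T]$.

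**Proof of (4).** We have just shown that
$$\underline{\mathrm{Hom}}^{\mathbb Z}_\Lambda(M^i,M^j)=\Lambda_{j-i}/\{a:\Lambda_{i+1}a=0\}.$$
By $(*)$, the assignment $a\mapsto\rho^{i+1}_a$ identifies this space with $\mathrm{Hom}_H(\Lambda_{i+1},\Lambda_{j+1})$, compatibly with composition. So
$$A\cong\mathrm{End}_H(\Lambda_{\ge1})=\mathrm{End}_H(\tau^-\Lambda').$$
By Lemma 2, the indecomposable summands of $\Lambda'$ are the $\Lambda'_ie_u$ with $u\in J_{i+1}$, and $\tau^-(\Lambda'_ie_u)=\Lambda_{i+1}e_u\ne0$. None of them is injective, so $A\cong\mathrm{End}_H(\Lambda')$ by (F2).

We finish with Auslander's usual argument. Every $\mathrm{End}_H(\Lambda')$-module is the cokernel of $\mathrm{Hom}_H(\Lambda',g)$ for some morphism $g$ in $\mathcal F'$. The kernel of this map between projectives is $\mathrm{Hom}_H(\Lambda',\ker g)$. It is projective, because $\ker g\in\mathcal F'$ by Proposition 3(a). Hence $\mathrm{gl.dim}\,A\le2$.

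**Proof of (5).** The category $\mathcal E$ is Hom-finite and Krull–Schmidt, and hence so is its stable category. By (2), (F5) and (4),
$$\underline{\mathrm{Sub}}^{\mathbb Z}\Lambda\simeq\mathsf K^{\rm b}(\mathrm{proj}\,A)\simeq\mathsf D^{\rm b}(\mathrm{mod}\,A).\qquad∎$$

**Example.** Let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$, and let $w=s_1s_2s_3\cdot s_1s_2\cdot s_1$. Then $\Pi_{w'}$ is the sum of the three indecomposable modules over the path algebra of $1\to2$. By (4), $A$ is given by the quiver $\bullet\to\bullet\to\bullet$ with zero composite. This agrees with the computation in [K1].
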